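\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm, mathtools}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mb}[1]{\mathbb{#1}}

\begin{document}

\title{The Geometric Hall-type Theorem without Topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Holmsen, Mart{\'\i}nez-Sandoval and Montejano proved that finite sets $X_1,\dots,X_m\subset\mb{R}^d$ have representatives in general position if any $k$ of the sets together contain $f_d(k)$ points in general position, where $f_d(k)$ is in $O(k^d)$. Their proof of this bound is topological. We obtain the same explicit bound by a short, self-contained induction, based on Haxell's exchange argument for independent transversals.
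\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
By {\em Hall's marriage theorem} \cite{hall}, one can choose distinct elements from finitely many finite sets, one from each, precisely when any $k$ of the sets together contain at least $k$ elements. When the representatives must satisfy a stronger requirement than distinctness, two methods have been particularly useful. One is the combinatorial exchange argument of Haxell \cite{haxell1, haxell2}, developed for hypergraph matchings and for independent sets in graphs. The other is the topological method of Aharoni and Haxell \cite{ah}, which led to the {\em topological Hall theorem} (see \cite[Proposition 3.1]{km}). That theorem produces representatives once certain simplicial complexes are shown to be highly connected.

Holmsen, Mart{\'\i}nez-Sandoval and Montejano \cite{hmm} asked for representatives in $\mb{R}^d$ that are in {\em general position}, meaning that any $d+1$ or fewer of them are affinely independent. They showed that it suffices for any $k$ of the sets to contain together $f_d(k)$ points in general position, for a suitable function $f_d$. A greedy argument gave them $f_d(k)$ in $O(k^{d+1})$. To reach $O(k^d)$ they bounded the connectivity of the complex of subsets in general position by means of the nerve theorem, and then applied the topological Hall theorem.

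The later proofs of the $O(k^d)$ bound that we know of also pass through the topological Hall theorem. Kim and Kim \cite{kk} derive the required connectivity from a domination bound, proved with the Mayer--Vietoris sequence and Alexander duality (see also Aharoni and Berger \cite{ab}). Lew \cite{lew} derives it from spectral gaps of higher Laplacians, which also gives him a fractional version and a better constant factor.

\subsection{Our result}
We give an elementary proof of the theorem of \cite{hmm}, with the explicit bound that was obtained there by topology. Write $[m]=\{1,\dots,m\}$. For a finite set $S\subset\mb{R}^d$, let $\varphi(S)$ be the largest number of points in general position that can be chosen from $S$. For positive integers $d$ and $k$ put
\[
f_d(k)\coloneqq
\begin{cases}
k & \mbox{if } k\leq d+1,\\
d\binom{2k-2}{d}+1 & \mbox{if } k>d+1.
\end{cases}
\]

\begin{theorem}[Holmsen, Mart{\'\i}nez-Sandoval and Montejano]\label{main}
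Suppose the finite sets $X_1,\dots,X_m\subset\mb{R}^d$ satisfy
\[
\varphi\left(\bigcup_{i\in J}X_i\right)\geq f_d(|J|)\qquad\mbox{whenever } \emptyset\neq J\subset[m].
\]
Then there are distinct points $x_1\in X_1,\dots,x_m\in X_m$ in general position.
\end{theorem}

The idea is to add one representative at a time. If some of the present representatives block a new point, we hold the new point and its blockers fixed, and apply induction to the other representatives. This either produces an additional representative or reduces the number of blockers.

For pairwise constraints, this strategy and the count $2k-2$ are due to Haxell \cite{haxell1,haxell2} (see \cite{haxell3} for an exposition). General position is not a pairwise constraint when $d\geq 2$, and our contribution is to observe that, with a suitable definition of a blocker, this makes no difference. The count of points in Lemma \ref{point} is taken from \cite{hmm}, and is proved again here.

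\subsection{Outline of paper}
Section \ref{proof} contains the whole proof, which uses only the basic properties of affine dependence. In Section \ref{remarks} we note that it applies equally to matroids and to hypergraphs.

\section{Proof of Theorem \ref{main}}\label{proof}

Fix sets $X_1,\dots,X_m$ as in the theorem, let $X$ be their disjoint union, and give the elements of $X_i$ the {\em color} $i$. Two copies of the same point are different elements of $X$, and they form an affinely dependent pair. A {\em transversal} of $I\subset[m]$ is a subset of $X$ consisting of one element of each color in $I$.

An {\em obstruction} is an inclusion-minimal affinely dependent subset of $X$ with at most $d+1$ elements. Thus a subset of $X$ is in general position exactly when it contains no obstruction. By minimality, each element of an obstruction lies in the affine hull of the others.

For $M,Z\subset X$, we say that $M$ is {\em free over $Z$} if no obstruction contained in $Z\cup M$ meets $M$. This property passes to subsets of $M$. Finally, let $r(Z)$ be the largest size of an affinely independent subset of $Z$, and for $k\geq 1$ call $Z$ {\em $k$-small} if
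\[
|Z|\leq 2k-2\qquad\mbox{and}\qquad r(Z)\leq k-1.
\]
(The second inequality serves only to obtain the value $f_d(k)=k$ for $k\leq d+1$.)

\begin{lemma}\label{point}
Let $Z\subset X$ be $k$-small, and let $T\subset X$ be in general position with $|T|\geq f_d(k)$. Then $\{y\}$ is free over $Z$ for some $y\in T$.
\end{lemma}

\begin{proof}
It suffices to find $y\in T$ that is not in the affine hull of any $d$ or fewer elements of $Z$. If $k\leq d+1$, then $T$ contains $k>r(Z)$ affinely independent points, and one of them lies outside the affine hull of $Z$. If $k>d+1$, consider the subsets of $Z$ of size $\min\{d,|Z|\}$. There are at most $\binom{2k-2}{d}$ of them. The affine hull of each has dimension less than $d$, so it contains at most $d$ points of $T$. Hence some $y\in T$ avoids all these hulls.
\end{proof}

\begin{prop}\label{augment}
Let $I\subsetneq[m]$, put $k=m-|I|$, and let $Z\subset X$ be $k$-small. If $I$ has a transversal that is free over $Z$, then so does $I\cup\{j\}$ for some $j\in[m]-I$.
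\end{prop}

\begin{proof}
We use induction on $|I|$, for all $Z$ simultaneously. The hypothesis of the theorem for $J=[m]-I$, together with Lemma \ref{point}, gives an element $y$ with color outside $I$ such that $\{y\}$ is free over $Z$.

For a transversal $M$ of $I$, call an element of $M$ a {\em blocker} if it belongs to an obstruction contained in $Z\cup M\cup\{y\}$. Among the transversals of $I$ that are free over $Z$, choose $M$ with the fewest blockers, and let $B$ be its set of blockers.

If $M\cup\{y\}$ is free over $Z$ we are done; this covers the case $I=\emptyset$. Otherwise some obstruction contained in $Z\cup M\cup\{y\}$ meets $M\cup\{y\}$. It contains $y$ because $M$ is free over $Z$, and it meets $M$ because $\{y\}$ is free over $Z$. Its elements in $M$ are blockers, so $B\neq\emptyset$ and $y$ lies in the affine hull of $Z\cup B$. Therefore the set $Z'\coloneqq Z\cup B\cup\{y\}$ satisfies
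\[
|Z'|\leq|Z|+2|B|\qquad\mbox{and}\qquad r(Z')\leq r(Z)+|B|,
\]
and so it is $(k+|B|)$-small.

Let $I'$ be the set of colors of $M-B$, so that $|I'|=|I|-|B|<|I|$. By the definition of $B$, the transversal $M-B$ of $I'$ is free over $Z'$. By induction there are a color $j\notin I'$ and a transversal $N$ of $I'\cup\{j\}$ that is free over $Z'$. That is,
\[
\mbox{no obstruction contained in } Z\cup B\cup\{y\}\cup N \mbox{ meets } N. \label{eq:free}\tag{$\ast$}
\]
It follows that $N\cup B$ is free over $Z$. Indeed, an obstruction contained in $Z\cup B\cup N$ misses $N$ by \eqref{eq:free}. It therefore lies in $Z\cup B$, and then it misses $B$ as well, since $B\subset M$ is free over $Z$.

Suppose $j\in I$. Then $j$ is the color of some $b\in B$, and $N\cup(B-\{b\})$ is a transversal of $I$ that is free over $Z$. By \eqref{eq:free} all its blockers lie in $B-\{b\}$, contrary to the choice of $M$. Hence $j\notin I$, and $N\cup B$ is the required transversal of $I\cup\{j\}$.
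\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The empty set is $k$-small for every $k\geq1$. Starting from $I=\emptyset$, apply Proposition \ref{augment} with $Z=\emptyset$ a total of $m$ times. The result is a transversal of $[m]$ that contains no obstruction, and its points are distinct and in general position.
\end{proof}

\begin{remark}
For $d=1$ the argument also gives Hall's theorem itself, with $k$ in place of $f_1(k)$ for all $k$. Let $r(Z)$ now denote the number of distinct points in $Z$. Then Lemma \ref{point} clearly holds as soon as $|T|\geq k$. An obstruction is a pair of copies of one point, so in the proof of Proposition \ref{augment} the element $y$ is a copy of a point of $B$, and the inequality $r(Z')\leq r(Z)+|B|$ still holds.
\end{remark}

\section{Concluding remarks}\label{remarks}

The extension of Theorem \ref{main} to matroids of rank $d+1$, indicated in \cite[Section 5]{hmm}, has the same proof and the same bound. Affine independence becomes independence in the matroid, an affine hull of dimension less than $d$ becomes a flat of rank at most $d$, and copies of an element are taken to be parallel. The obstructions are then the circuits with at most $d+1$ elements.

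More generally, the obstructions may be the non-empty edges of any hypergraph on $X$. Suppose that for every non-empty $J\subset[m]$ and every $Z\subset\bigcup_{i\in J}X_i$ with $|Z|\leq 2|J|-2$, there is $y\in\bigcup_{i\in J}X_i$ with $\{y\}$ free over $Z$. Then some transversal of $[m]$ contains no edge. To see this, use the assumption in place of Lemma \ref{point}, and in Proposition \ref{augment} replace the bound on $r(Z)$ by the requirement that no element of $Z$ has its color in $I$. This requirement is inherited by $Z'$ and $I'$. For graphs the statement is Haxell's theorem \cite{haxell1,haxell2}, and for hypergraphs it also follows from the topological Hall theorem together with the domination bounds in \cite{ab,kk}.

Our argument bypasses the complex of subsets in general position, and says nothing about its connectivity. Nor does it give Lew's later improvement of the constant, in which $d\binom{2k-2}{d}$ is replaced by $d\sum_{s=1}^{d}s\binom{k-1}{s}$. It would be interesting to reach that bound by an exchange argument as well.

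\end{document}
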